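\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

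\title[Algebraic continued fractions of linear complexity]{Algebraic continued fractions of linear complexity over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an algebraic Laurent series over a finite field of characteristic~$p$ whose partial quotients form an aperiodic uniformly recurrent word of linear complexity. We prove that this word is generated by a primitive substitution whose Perron eigenvalue is a power of~$p$. As a consequence, Sturmian, Arnoux--Rauzy and all other dendric continued fractions are transcendental in every positive characteristic. The main tools are Hasse derivatives and Rauzy graphs.
\end{abstract}

\maketitle

\section{Introduction and main result}

The continued fraction expansion of a real algebraic number of degree at least three cannot be combinatorially simple. Allouche, Davison, Queff\'elec and Zamboni~\cite{ADQZ01} showed that it is not Sturmian. After work of Adamczewski and Bugeaud~\cite{AB05} on expansions with long repetitions, Bugeaud~\cite{Bug13} proved that its number of factors of length~$n$, divided by~$n$, tends to infinity. These results rest on Schmidt's subspace theorem.

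For Laurent series over a finite field~$\FF$ of characteristic~$p$, the analogues of Roth's and Schmidt's theorems are false, by an example of Mahler~\cite{Mah49}. For sequences of coefficients, Christol's theorem takes their place: a series is algebraic over $\FF(t)$ if and only if its coefficients form a $p$-automatic sequence~\cite{CKMR80}. No such description is known for partial quotients. Baum and Sweet~\cite{BS76} found a cubic series with finitely many distinct partial quotients, and Mills and Robbins~\cite{MR86} found non-quadratic algebraic series with this property in odd characteristic. Mend\`es France asked whether such expansions are always automatic. This is so for examples of Mills and Robbins~\cite{ABS89}, but the expansion of the Baum--Sweet cubic is morphic without being automatic~\cite{Mka95}; see also~\cite{LY16}.

Bugeaud's theorem itself fails in this setting. In characteristic~$2$, the Thue--Morse continued fractions are algebraic of degree~$4$, by Bugeaud and Han~\cite{BH23}, and the period-doubling continued fractions are algebraic, by Hu and Lasjaunias~\cite{HL24}. Both words are fixed points of primitive substitutions whose length equals the characteristic. This leads to the following question.

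\begin{question}\label{q:christol}
Let an algebraic series in characteristic~$p$ have an aperiodic continued fraction expansion of linear complexity. Is this expansion generated by a substitution whose growth rate is a power of~$p$?
\end{question}

The first words to test are those of least complexity, the Sturmian words, and their generalizations to larger alphabets.

\begin{question}\label{q:dendric}
Is a continued fraction over a finite field transcendental whenever its partial quotients form a Sturmian word or, more generally, a dendric word?
\end{question}

Liouville's inequality holds in every characteristic, but it only excludes repetitions whose exponent is large in terms of the degree. Transcendence criteria for quasi-periodic expansions over function fields are given in~\cite{AMRS26}. The recent preprint~\cite{Gap26} gives automaticity and gap criteria for continued fractions whose letters are independent indeterminates. In particular, its Theorem~1.3 restricts the prime-to-$p$ parts of the gaps. Here the letters are arbitrary non-constant polynomials in one variable, and we prove the following theorem. Its terms are defined in Section~\ref{sec:def}.

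\begin{theorem}\label{thm:main}
Let $\FF$ be a finite field of characteristic~$p$, let $\cA \subset \FF[t]$ be a finite set of non-constant polynomials, and let $w \in \cA^{\NN}$ be a totally aperiodic word whose complexity satisfies $\liminf_{n\to\infty} P_w(n)/n < \infty$. If $[0;w_0,w_1,\dots]$ is algebraic over $\FF(t)$, then $w$ is morphic. If $w$ is also uniformly recurrent, then it is generated by a primitive substitution whose Perron eigenvalue is a power of~$p$.
\end{theorem}

Every aperiodic uniformly recurrent word is totally aperiodic, so Question~\ref{q:christol} has a positive answer for uniformly recurrent words. Question~\ref{q:dendric} has a positive answer without restriction (Corollary~\ref{cor:dendric}). We do not treat words that contain all powers of some non-empty word, and we do not determine which substitutions do give algebraic series.

Section~\ref{sec:def} contains the definitions and corollaries, and splits Theorem~\ref{thm:main} into two parts. The first part says that the matrices attached to long repetitions belong to finitely many families parametrized by powers of the Frobenius map (Theorem~\ref{thm:frob}). The second part derives a substitution from these families (Theorem~\ref{thm:morphic}). Section~\ref{sec:isolated} provides the Diophantine argument. It uses Steinmetz's device for moving targets~\cite{Ste86}, which Wang~\cite{Wan96} applied to Roth's theorem over function fields. Theorem~\ref{thm:frob} is proved in Section~\ref{sec:rep}, with four linear forms of the kind used in~\cite{Bug13}. Theorem~\ref{thm:morphic} is proved in Section~\ref{sec:morphic}, where the substitution comes from two equal derived words, as in Durand's work~\cite{Dur98a}.

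\section{Definitions and examples}\label{sec:def}

\subsection{Words and substitutions}
For an infinite word $w = w_0w_1\cdots$, write $w_{[i,j)} = w_i \cdots w_{j-1}$, and let $P_w(n)$ be the number of its factors of length~$n$. A factor is \emph{right special} if it is followed in~$w$ by at least two different letters. The word~$w$ is \emph{aperiodic} if it is not eventually periodic, and \emph{uniformly recurrent} if each factor occurs infinitely often with bounded gaps.

We call $w$ \emph{totally aperiodic} if every non-empty word~$z$ has a power that is not a factor of~$w$. The exponent may depend on~$z$. If a uniformly recurrent word contains all powers of~$z$, then all its factors occur in $zzz\cdots$, and it is periodic. Hence aperiodic uniformly recurrent words are totally aperiodic.

A \emph{substitution} is a non-erasing endomorphism~$\sigma$ of a finitely generated free monoid. If $\sigma(a) = au$ with $u$ non-empty, then $\sigma$ has a unique infinite fixed point starting with~$a$. An infinite word is \emph{morphic} if it is the image of such a fixed point under a morphism. It is \emph{generated by~$\sigma$} if this morphism maps letters to letters. A substitution is \emph{primitive} if its incidence matrix has a positive power, and its \emph{Perron eigenvalue} is then the dominant eigenvalue of this matrix.

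\subsection{Continued fractions}
Let $K = \FF(t)$ and $K_\infty = \FF((1/t))$. We extend $\deg$ to a fixed algebraic closure of~$K_\infty$, with $\deg 0 = -\infty$. Throughout, $\cA$ is a finite set of non-constant polynomials, and $A$ is their largest degree. For $w \in \cA^{\NN}$, set
\[
\xi = [w] := [0;w_0,w_1,\dots], \qquad \xi_j := [w_jw_{j+1}\cdots], \qquad N_j := \sum_{i<j} \deg w_i.
\]
All $\xi_j$ have negative degree. Let $B(a) = \mat{0}{1}{1}{a}$ for $a \in \cA$, extend $B$ multiplicatively to finite words, and put $B_j = B(w_{[0,j)})$. Then $\det B_j = \pm1$, and $B_j$ maps $\xi_j$ to~$\xi$ as a M\"obius transformation. Its lower right entry has degree~$N_j$, and its other entries have smaller degree. With $U(x) = \mat{1}{x}{0}{1}$, it follows that
\begin{equation}\label{e:tri}
U(-\xi)\, B_j\, U(\xi_j) = \begin{pmatrix} \pm\theta_j^{-1} & 0 \\ 0 & \theta_j \end{pmatrix} \begin{pmatrix} 1 & 0 \\ \eta_j & 1 \end{pmatrix}, \qquad \deg\theta_j = N_j, \quad \deg\eta_j < 0.
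\end{equation}
We use two standard estimates. If the longest common prefix of $w,w' \in \cA^{\NN}$ has length~$m$, then
\begin{equation}\label{e:dist}
-2A(m+1) \le \deg([w]-[w']) < -2m.
\end{equation}
If $a,b \in \FF[t]$ are not both zero, then
\begin{equation}\label{e:bad}
\deg(a[w]+b) \ge -\max(\deg a,\deg b) - A.
\end{equation}

\subsection{Examples}

\subsubsection{Dendric words}
A \emph{return word} of a factor~$u$ of~$w$ is a word $w_{[i,j)}$, where $i<j$ are consecutive occurrences of~$u$. The \emph{extension graph} of~$u$ is the bipartite graph on its left and right extensions that has an edge $(a,b)$ for each factor $aub$. A uniformly recurrent word containing at least two distinct letters is \emph{dendric} if all its extension graphs are trees. Such a word is aperiodic, and the return words of each of its factors form a basis of the free group on its letters~\cite{BDD15}. Examples are Sturmian words, Arnoux--Rauzy words and natural codings of interval exchanges satisfying Keane's condition.

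\begin{corollary}\label{cor:dendric}
If $w \in \cA^{\NN}$ is dendric, then $[w]$ is transcendental over $\FF(t)$.
\end{corollary}

This is proved at the end of Section~\ref{sec:morphic} from the basis property of return words. Seo and Steiner~\cite{SS26} use the same property to exclude algebraic values of $\beta$-expansions.

\subsubsection{Frequencies and change of characteristic}
An integer Perron eigenvalue has a rational eigenvector, so Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
Let $w \in \cA^{\NN}$ be uniformly recurrent with $\liminf P_w(n)/n < \infty$. If the frequency of some letter is irrational or does not exist, then $[w]$ is transcendental.
\end{corollary}

If an aperiodic word is generated by two primitive substitutions, then their Perron eigenvalues are multiplicatively dependent~\cite{Dur98b}. This gives an analogue of a theorem of~\cite{CKMR80} on coefficients.

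\begin{corollary}
Let $w$ be an aperiodic uniformly recurrent word over an abstract alphabet, with $\liminf P_w(n)/n < \infty$. There is at most one prime~$p$ for which replacing the letters by distinct non-constant polynomials over a finite field of characteristic~$p$ can give an algebraic continued fraction.
\end{corollary}

\subsection{Frobenius repetitions}\label{ss:frob}
Assume that $\xi = [w]$ is algebraic. It is separable over~$K$, because $t$ is not a $p$-th power in~$K_\infty$. Let $L$ be the Galois closure of $K(\xi)/K$. Enlarging~$\FF$ changes neither $\xi$ nor~$w$, so we assume that $\FF$ is algebraically closed in~$L$.

From now on, $q$ denotes a power of~$|\FF|$. Let $R = L \otimes_{\FF} L$. For each~$q$, we have a ring homomorphism
\[
R \to L, \qquad z = \sum_i a_i \otimes c_i \ \mapsto\ z[q] := \sum_i a_i\, c_i^{\,q},
\]
which we apply entrywise to vectors and matrices.

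\begin{definition}[Frobenius repetitions]\label{def:frob}
A word~$w$ with $[w]$ algebraic has \emph{Frobenius repetitions} if, for each $M \ge 1$, there are a constant~$C$, a finite set~$\cG$ of $2\times2$ matrices over~$R$, and powers $q_n \in [n/C,Cn]$ of~$|\FF|$ with the following property. Whenever
\begin{equation}\label{e:rep}
n \ge C, \qquad 0 \le i < j \le Mn, \qquad w_{[i,i+n)} = w_{[j,j+n)},
\end{equation}
there is $g \in \cG$ such that $g[q_n]$ is a non-zero scalar multiple of $B_jB_i^{-1}$.
\end{definition}

Theorem~\ref{thm:main} is the combination of the next two statements. The first one makes no assumption on the complexity.

\begin{theorem}\label{thm:frob}
If $w \in \cA^{\NN}$ is totally aperiodic and $[w]$ is algebraic, then $w$ has Frobenius repetitions.
\end{theorem}

\begin{theorem}\label{thm:morphic}
Let $w \in \cA^{\NN}$ be a totally aperiodic word with Frobenius repetitions and $\liminf P_w(n)/n < \infty$. Then $w$ is morphic. If $w$ is uniformly recurrent, then it is generated by a primitive substitution whose Perron eigenvalue is a power of~$p$.
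\end{theorem}

\section{Isolated solutions of linear inequalities}\label{sec:isolated}

\subsection{Hasse derivatives and other tools}
Let $G = \mathrm{Gal}(L/K)$ and $D = |G|$, and let $\cO$ be the integral closure of $\FF[t]$ in~$L$. Put
\[
\norm{z} = \max_{\tau\in G} \deg \tau z, \qquad \cO(n) = \{z \in \cO : \norm{z} \le n\}.
\]
Let $\omega_1,\dots,\omega_D$ be an $\FF[t]$-basis of~$\cO$. The matrix $(\tau\omega_k)_{\tau,k}$ is invertible, so
\begin{equation}\label{e:basis}
\max_k \deg a_k = \max_{\tau\in G} \deg \sum_k a_k\, \tau\omega_k + O(1) \qquad (a_1,\dots,a_D \in K_\infty).
\end{equation}
In particular, $\dim_{\FF} \cO(n) = Dn + O(1)$ for $n \ge 0$. The \emph{height} of $z \in L$ is the degree of its divisor of poles. It is at most $Dn$ on $\cO(n)$. Since $\FF$ is finite, there are only finitely many elements of bounded height.

The \emph{Hasse derivatives} $\partial_k$, $k \ge 0$, are defined termwise on~$K_\infty$ by $\partial_k t^n = \binom{n}{k} t^{n-k}$. They do not increase the degree, and they satisfy the Leibniz rule $\partial_k(yz) = \sum_{j\le k} \partial_{k-j}(y)\, \partial_j(z)$. Subject to this rule, they extend uniquely from~$K$ to any separable algebraic extension. Hence they act on~$L$, commute with~$G$, and agree with the termwise derivatives on $L \cap K_\infty$. For $k<q$, the map $\partial_k$ is $L^q$-linear.

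Part~(i) of the next lemma is the Wronskian criterion of Garc\'{\i}a and Voloch~\cite{GV87}.

\begin{lemma}\label{lem:hasse}
\begin{enumerate}[\upshape (i)]
\item Elements $z_1,\dots,z_m \in L$ are linearly independent over~$L^q$ if and only if the columns $(\partial_k z_i)_{0\le k<q}$ are linearly independent over~$L$.
\item If $z_1,\dots,z_m$ are linearly independent over~$\FF$, then they are linearly independent over~$L^q$ for all large~$q$.
\item There are $\Delta \in \FF[t]\setminus\{0\}$ and $c_0 \ge 1$ such that $\Delta^q\, \partial_k z \in \cO(\norm{z}+c_0q)$ for all $q$, all $k<q$ and all $z \in \cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Evaluation at $1,t,\dots,t^{q-1}$ shows that $\partial_0,\dots,\partial_{q-1}$ are linearly independent over~$L$. Since $[L:L^q] = q$, they form an $L$-basis of $\mathrm{End}_{L^q}(L)$. If the $z_i$ are independent over~$L^q$, then each of them can be mapped to~$1$ by an endomorphism that kills the others, so the columns are independent. The converse follows from $L^q$-linearity.

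(ii) By~(i), the space of $L$-linear relations between the columns has a reduced echelon basis with entries in~$L^q$. These spaces decrease as $q$ grows, so they stabilize. The echelon basis of the limit has entries in $\bigcap_q L^q = \FF$, and is therefore empty.

(iii) Let $\omega \in \cO$ generate $L/K$, with discriminant~$\Delta$. Then $\omega^q$ generates $L/K$ and has discriminant~$\Delta^q$. Hence $\Delta^q z = \sum_{i<D} a_i \omega^{qi}$ with $a_i \in \FF[t]$. The inverse of the matrix $(\tau\omega^{qi})_{\tau,i}$ is the entrywise $q$-th power of a fixed matrix, so $\deg a_i \le \norm{z} + O(q)$. Finally, $\Delta^q\, \partial_k z = \sum_i \partial_k(a_i)\, \omega^{qi}$.
\end{proof}

Write $z \in R$ as $\sum_i a_i \otimes c_i$ with the $a_i$ linearly independent over~$\FF$, and set $\mu(z) = \max_i \deg c_i$, with $\mu(0) = -\infty$. This does not depend on the chosen expression. If $z$ is any sum of tensors $a \otimes c$ with $\deg a \le m$, then the $a_i$ can be chosen of degree at most~$m$, and thus
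\begin{equation}\label{e:upper}
\deg z[q] \le \mu(z)\, q + m \quad \text{for all } q.
\end{equation}

\begin{lemma}\label{lem:degree}
For $z \in R\setminus\{0\}$, we have $\deg z[q] = \mu(z)\, q + O(1)$ as $q\to\infty$. In particular, $z[q] \ne 0$ for large~$q$.
\end{lemma}

\begin{proof}
Let $c$ be one of the $c_i$ of largest degree. Write $c_i/c = \zeta_i + \varepsilon_i$ with $\zeta_i \in \overline{\FF}$ and $\deg\varepsilon_i < 0$. Then
\[
z[q]/c^q = \sum_i a_i \zeta_i^q + \sum_i a_i \varepsilon_i^q.
\]
The degree of the second sum tends to~$-\infty$. The first sum takes finitely many values. None of them is zero, because $L$ and $\overline{\FF}$ are linearly disjoint over~$\FF$ and some $\zeta_i$ equals~$1$.
\end{proof}

It follows that $R$ is a domain. Let $\cL$ be its field of fractions. For $f \in \cL$, the element $f[q]$ is defined for large~$q$. The function $-\mu$ extends to a valuation on~$\cL$, and Lemma~\ref{lem:degree} holds for all non-zero $f \in \cL$.

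The next lemma says that denominators of $f[q]$ of degree $o(q)$ are in fact bounded.

\begin{lemma}\label{lem:poles}
Let $f \in \cL$. Suppose that, along an infinite sequence of values of~$q$, there are non-zero $E_q \in \FF[t]$ with $\deg E_q = o(q)$ and $E_q\, f[q] \in \cO$. Then there is a non-zero $E \in \FF[t]$ such that $E\, f[q] \in \cO$ for all large~$q$.
\end{lemma}

\begin{proof}
The ring $R_0 = L \otimes_{\FF} \cO$ is the coordinate ring of a smooth affine curve over $L \otimes 1$. It is therefore a Dedekind domain, with field of fractions~$\cL$. It suffices to show that $f \in R_0$.

Otherwise, the fractional ideal $R_0 + R_0f$ contains $\mathfrak{m}^{-1}$ for some maximal ideal~$\mathfrak{m}$. For $\tau \in G$, the function $\mu_\tau = \mu\circ(\tau\otimes\tau)$ defines a place of the function field $\cL/(L\otimes1)$. This place differs from~$\mathfrak{m}$, since $\mu_\tau(1\otimes t) > 0$. By the Riemann--Roch theorem, there are $N \ge 1$ and a non-zero $z \in \mathfrak{m}^{-N}$ with $\mu_\tau(z) < 0$ for all~$\tau$.

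We have $z \in R_0 + R_0f + \dots + R_0f^N$. Hence $y = E'E_q^N z[q]$ is a non-zero element of~$\cO$, for a fixed non-zero polynomial~$E'$ and large~$q$ in the sequence. Lemma~\ref{lem:degree} gives $\deg\tau y = \mu_\tau(z)\, q + o(q) < 0$ for all~$\tau$. The norm of~$y$ is then a non-zero polynomial of negative degree, which is impossible.
\end{proof}

\subsection{Isolated solutions lie in finitely many families}
The following proposition takes the place of the subspace theorem.

\begin{proposition}\label{prop:isolated}
Let $\lambda_1,\dots,\lambda_r$ be linearly independent linear forms in $r$ variables with coefficients in $L \cap K_\infty$, and let $0 < \delta \le 1$. There are a constant~$C$, a finite set $\cZ \subset R^r$ and, for each $H \ge C$, a power $q \in [H/C,H]$ of~$|\FF|$ with the following property. Suppose that $e_1,\dots,e_r \le H$ and $\bx \in \FF[t]^r\setminus\{0\}$ satisfy
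\begin{enumerate}[\upshape (i)]
\item $\deg\lambda_i(\bx) \le e_i$ for all~$i$,
\item every $\by \in \FF[t]^r$ with $\deg\lambda_i(\by) \le e_i + \delta H$ for all~$i$ lies in $K\bx$.
\end{enumerate}
Then $\bz[q]$ is a non-zero scalar multiple of~$\bx$ for some $\bz \in \cZ$.
\end{proposition}

\begin{proof}
Implied constants depend only on $L$, the forms and~$\delta$, and $H$ is assumed to be large. Dimensions are taken over~$\FF$. The plan is to show that the derivatives of certain multiples of~$\bx$ have small rank, and then to apply Lemma~\ref{lem:hasse}\,(i).

\emph{Step 1: normalization.}
Multiplying the forms by a fixed polynomial, which shifts the $e_i$ by a constant, we assume that their coefficients lie in~$\cO$. We divide $\bx$ by the greatest common divisor of its coordinates. We then lower all $e_i$ by the same amount until equality holds in~(i) for some~$i$. These changes preserve (i) and~(ii). The coordinates of~$\bx$ have degree at most $H+O(1)$. Put $u = \delta H/2$.

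We claim that, for $u' \le u + O(1)$,
\begin{equation}\label{e:isolated}
\{\by \in \cO^r : \deg\lambda_i(\tau\by) \le e_i + u' \text{ for all } i,\tau\} \subset \cO(u')\,\bx.
\end{equation}
Indeed, write $\by = \sum_k \omega_k\by_k$ with $\by_k \in \FF[t]^r$. By~\eqref{e:basis}, we have $\deg\lambda_i(\by_k) \le e_i+u'+O(1)$, so $\by_k \in K\bx$ by~(ii). Thus $\by = f\bx$ with $f \in L$. We have $f \in \cO$ because the coordinates of~$\bx$ are coprime, and $\norm{f} \le u'$ by the equality in~(i).

Let $\lambda_{\tau,i} = \sum_l \lambda_{\tau,i,l} X_l$ be the form obtained by applying $\tau^{-1}$ to the coefficients of~$\lambda_i$. Then $\tau(\lambda_{\tau,i}(\by)) = \lambda_i(\tau\by)$. Let $W_s \subset \cO$ be the $\FF$-span of the products of at most~$s$ coefficients $\lambda_{\tau,i,l}$, and let $d_s = \dim W_s$. Since $d_s$ grows at most polynomially, we can fix~$s$ such that
\[
d_{s+1} \le (1+\varepsilon)\, d_s, \qquad \text{where } \varepsilon = \delta/(48r).
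\]
Sums over~$b$ will run through a fixed basis of~$W_s$.

Let $\cV = \cO(2H)^r$ and $\nu = \dim\cV$. Then $\nu \le 3rDH$, so $\varepsilon\nu \le Du/8$. Put
\[
S_{\tau,i} = \{z \in L : \deg\tau z \le e_i+u\}.
\]
Each $\FF$-linear map $\psi: L \to \FF$ that vanishes on some $S_{\tau,i}$ defines an $\FF$-linear map
\[
T: \cV \to W_1, \qquad T(\by) = \sum_l \lambda_{\tau,i,l}\, \psi(y_l),
\]
which we call a \emph{test}. Let $T_1,\dots,T_m$ be a maximal family of tests that is linearly independent over~$L$ in $\mathrm{Hom}_{\FF}(\cV,L)$. Clearly $m \le \nu$.

\emph{Step 2: there are many independent tests.}
Let $\cS$ be the space of families $Y = (\by_b)_b \in \cV^{d_s}$ such that $\sum_b b\, T(\by_b) = 0$ for all tests~$T$. It suffices to impose this for $T_1,\dots,T_m$, and each of these sums lies in~$W_{s+1}$. Hence
\[
\dim\cS \ge \nu d_s - m d_{s+1} \ge (\nu-m-\varepsilon\nu)\, d_s.
\]

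For $Y \in \cS$, put $Y^{(k)} = \sum_b \partial_k(b)\, \by_b \in L^r$. The tensor $\sum_{b,l} b\lambda_{\tau,i,l} \otimes y_{b,l}$ is killed by $1\otimes\psi$ for all $\psi$ vanishing on $S_{\tau,i}$, so it lies in $W_{s+1} \otimes S_{\tau,i}$. Apply the map $a \otimes z \mapsto \partial_k(a)\, z$ to this tensor. If $Y^{(j)} = 0$ for all $j<k$, then the Leibniz rule shows that the result is $\lambda_{\tau,i}(Y^{(k)})$. In this case, for bounded~$k$, we obtain
\begin{equation}\label{e:leading}
\deg\lambda_i(\tau Y^{(k)}) \le e_i + u + O(1) \quad \text{for all } i,\tau.
\end{equation}

By Lemma~\ref{lem:hasse}, the matrix $(\partial_k b)_{k\ge0,\,b}$ has rank~$d_s$. Let $k_1 < \dots < k_{d_s}$ be the indices of the rows that are not $L$-linear combinations of earlier rows. They do not depend on~$H$. Fix a non-zero polynomial~$E$ such that all $E\,\partial_{k_j}b$ lie in~$\cO$. Let
\[
\cS_j = \{Y \in \cS : Y^{(k_1)} = \dots = Y^{(k_{j-1})} = 0\},
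\]
so that $\cS_1 = \cS$ and $\cS_{d_s+1} = 0$. For $Y \in \cS_j$, we have $Y^{(k)} = 0$ for all $k<k_j$. The map $Y \mapsto E\, Y^{(k_j)}$ on $\cS_j$ has kernel $\cS_{j+1}$. By \eqref{e:leading} and~\eqref{e:isolated}, its image lies in $\cO(u+O(1))\,\bx$. Therefore $\dim\cS \le d_s(Du+O(1))$, and
\begin{equation}\label{e:corank}
\nu - m \le Du + \varepsilon\nu + O(1).
\end{equation}

\emph{Step 3: the derivatives have small rank.}
Let $\Phi$ be the space of $\FF$-linear maps $\varphi = (\varphi_1,\dots,\varphi_r): W_{s+1} \to \cV$ such that
\[
\sum_l \varphi_l(b\lambda_{\tau,i,l}) \in S_{\tau,i} \quad \text{for all } b,\tau,i.
\]
If the test~$T$ comes from $(\tau,i,\psi)$, then the endomorphism $\varphi\circ(bT)$ of~$\cV$ has trace $\psi(\sum_l \varphi_l(b\lambda_{\tau,i,l}))$. So $\Phi$ is orthogonal, under the trace pairing, to the $md_s$ maps $bT_j: \cV \to W_{s+1}$. These maps are linearly independent over~$\FF$. Together with~\eqref{e:corank}, this gives
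\begin{equation}\label{e:Phi}
\dim\Phi \le \nu d_{s+1} - md_s \le d_s(Du + 2\varepsilon\nu + O(1)) \le d_s\big(\tfrac54 Du + O(1)\big).
\end{equation}

Let $q$ be the largest power of~$|\FF|$ with $c_0q \le u/5$. For $k<q$, define
\[
\varphi^{(k)}(a) = \Delta^q\, \partial_k(a\bx) \qquad (a \in W_{s+1}).
\]
Since $\tau$ fixes~$\bx$ and commutes with~$\partial_k$, we have
\[
\tau\Big(\sum_l \varphi^{(k)}_l(b\lambda_{\tau,i,l})\Big) = \Delta^q\, \partial_k\big(\tau(b)\, \lambda_i(\bx)\big) = \sum_{j\le k} \Delta^q\, \partial_{k-j}(\tau b)\; \partial_j(\lambda_i(\bx)).
\]
This has degree at most $e_i + c_0q + O(1)$, by Lemma~\ref{lem:hasse}\,(iii) and because $\lambda_i(\bx) \in K_\infty$. The same lemma shows that $\varphi^{(k)}$ takes values in $\cO(H+c_0q+O(1))^r$. Hence $f\varphi^{(k)} \in \Phi$ for all $f \in \cO(3u/4)$.

Let $\rho$ be the rank over~$L$ of $\varphi^{(0)},\dots,\varphi^{(q-1)}$. Then $\dim\Phi \ge \rho\,(\frac34 Du - O(1))$. Comparison with~\eqref{e:Phi} yields $\rho < 2d_s$ for large~$H$.

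\emph{Step 4: conclusion.}
Let $x_l$ and $x_{l'}$, $l \ne l'$, be non-zero coordinates of~$\bx$. Since $\rho<2d_s$, Lemma~\ref{lem:hasse}\,(i) shows that the $2d_s$ elements $bx_l$, $bx_{l'}$ are linearly dependent over~$L^q$. Take a minimal dependent subfamily $(z_j)$ and a relation $\sum_j c_j^q z_j = 0$ with $c_1 = 1$.

By minimality, $(c_j^q)$ is, up to a scalar, the only $L$-linear relation between the columns $(\Delta^q\partial_k z_j)_{k<q}$. Cramer's rule expresses each $c_j^q$ as a quotient of two determinants of bounded size with entries in $\cO(2H)$. Thus $c_j^q$ has height $O(H)$. As $H = O(q)$, the $c_j$ have bounded height and lie in a finite set.

The relation now reads $X[q]\, x_l + X'[q]\, x_{l'} = 0$, where $(X,X') \ne (0,0)$ lies in a fixed finite subset of~$R^2$. For large~$H$, Lemma~\ref{lem:degree} shows that $X[q]$ and $X'[q]$ are not both zero, so neither is zero. Hence $x_l/x_{l'} = -X'[q]/X[q]$. Fixing $l'$ and clearing denominators gives the set~$\cZ$.
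\end{proof}

\section{Repetitions in algebraic continued fractions}\label{sec:rep}

This section proves Theorem~\ref{thm:frob}. Let $w$ be totally aperiodic, with $\xi = [w]$ algebraic. To verify hypothesis~(ii) of Proposition~\ref{prop:isolated} for the matrices $B_jB_i^{-1}$, we first exclude very good quadratic approximations to the tails~$\xi_j$.

For $Q \in \FF[t][X]$ of degree at most~$2$ in~$X$, let $h(Q)$ be the largest degree of a coefficient. For $B = \mat{a}{b}{c}{d}$, set $Q^B(X) = (cX+d)^2\, Q\big(\frac{aX+b}{cX+d}\big)$. The map $Q \mapsto Q^{B_j}$ is an $\FF[t]$-linear bijection that preserves the discriminant. If $Q(\xi+Y) = y_0 + y_1Y + y_2Y^2$, then \eqref{e:tri} gives
\[
Q^{B_j}(\xi_j+Y) = \theta_j^2y_0\,(1+\eta_jY)^2 \pm y_1\,Y(1+\eta_jY) + \theta_j^{-2}y_2\,Y^2.
\]
Since $\xi_j$ and $\eta_j$ have negative degree, it follows that
\begin{equation}\label{e:quad}
\begin{aligned}
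\deg Q^{B_j}(\xi_j) &= \deg y_0 + 2N_j, \\
h(Q^{B_j}) &= \max(\deg y_0+2N_j,\ \deg y_1,\ \deg y_2-2N_j).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:noquad}
For each $M \ge 1$, there is $\delta \in (0,1]$ such that, for all large~$n$ and all $j \le Mn$, no non-zero $Q \in \FF[t][X]$ of degree at most~$2$ satisfies $h(Q) \le \delta n$ and $\deg Q(\xi_j) \le -n$.
\end{lemma}

\begin{proof}
Suppose not. Along a sequence $n\to\infty$, we then have $j \le Mn$ and $Q \ne 0$ with $h := h(Q) = o(n)$ and $\deg Q(\xi_j) \le -n$. We may assume that the coefficients of~$Q$ are coprime.

If $Q$ were a product of two polynomials of degree at most~$1$ in~$X$, then \eqref{e:bad} would give $\deg Q(\xi_j) \ge -h-2A$. So $Q$ is an irreducible quadratic for large~$n$. Moreover, every $Q_1 \in \FF[t][X]$ of degree at most~$2$ satisfies
\begin{equation}\label{e:unique}
h(Q_1) \le n/5 \ \text{ and } \ \deg Q_1(\xi_j) \le -4n/5 \quad\Longrightarrow\quad Q_1 \in \FF[t]\, Q.
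\end{equation}
Indeed, the resultant of $Q$ and $Q_1$ has the form $PQ+P_1Q_1$, where the coefficients of $P,P_1 \in \FF[t][X]$ have degree at most $3n/5$. Evaluation at~$\xi_j$ shows that it has negative degree, so it vanishes.

Let $\Gamma \in \FF[t]$ be the discriminant of~$Q$. If $\Gamma = 0$, then irreducibility forces $p=2$ and $Q = cX^2+a$. Differentiating $Q(\xi_j)$ shows that \eqref{e:unique} applies to $Q_1 = \partial_1(c)X^2 + \partial_1(a)$. As $h(Q_1)<h$, we get $Q_1=0$. Then $a$ and $c$ are squares, and so is~$Q$, a contradiction. Thus $\Gamma \ne 0$, and $\deg\Gamma \le 2h = o(n)$.

We show next that $\deg\Gamma$ is bounded along a subsequence. Let $\bx$ be the coefficient vector of the polynomial $\tilde{Q}$ with $\tilde{Q}^{B_j} = Q$. Take as linear forms the three Taylor coefficients $y_0,y_1,y_2$ at~$\xi$, with the bounds
\[
(e_1,e_2,e_3) = (-n-2N_j,\ h,\ h+2N_j)
\]
and $H = (2AM+2)\,n$. By \eqref{e:quad}, the vector $\bx$ satisfies these bounds. By \eqref{e:quad} and~\eqref{e:unique}, only multiples of~$\bx$ satisfy the bounds $e_i+n/10$. Proposition~\ref{prop:isolated} therefore applies. Along a subsequence, $\bx$ is proportional to $\bz[q]$ with $\bz$ fixed and $q \asymp n$.

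The quotients $x_l^2/\Gamma$ are homogeneous of degree~$0$ in~$\bx$. Hence $x_l^2/\Gamma = f_l[q]$ for fixed $f_l \in \cL$. Lemma~\ref{lem:poles}, with $E_q = \Gamma$, gives a fixed non-zero polynomial~$E$ such that $\Gamma$ divides $Ex_l^2$ for all~$l$. The $x_l$ are coprime, so $\Gamma$ divides~$E$.

Finally, write $Q(\xi_j+Y) = y_0+y_1Y+y_2Y^2$. From $\Gamma = y_1^2-4y_0y_2$ and $\deg(y_0y_2)<0$, we see that $\deg y_1$ is bounded. Consider the indices~$k$ with $h \le N_k-N_j \le n/4$. They form an interval whose length tends to infinity. For each of them, \eqref{e:quad} applied to the word $w_jw_{j+1}\cdots$ gives a quadratic polynomial~$Q_k$ with $h(Q_k) = O(1)$ and $\deg Q_k(\xi_k) \le -n/2$.

The roots of all these polynomials lie in a finite set~$Z$ that does not depend on~$n$, and $\deg(\xi_k-\beta_k) \le -n/4$ for some $\beta_k \in Z$. So there are $k<k'\le k+|Z|$ with $\deg(\xi_k-\xi_{k'}) \le -n/4$. By~\eqref{e:dist}, the word~$w$ contains a power of $w_{[k,k')}$ whose exponent tends to infinity with~$n$. There are only finitely many words of length at most~$|Z|$, so this contradicts total aperiodicity.
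\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frob}]
Let $i<j\le Mn$ and $w_{[i,i+n)} = w_{[j,j+n)}$. The four entries of $U(-\xi)\, g\, U(\xi)$ are independent linear forms in the entries of a matrix~$g$. We assign to them the bounds
\[
\begin{pmatrix} e_{11} & e_{12} \\ e_{21} & e_{22} \end{pmatrix} = \begin{pmatrix} N_i-N_j & -N_i-N_j-2n \\ N_i+N_j & N_j-N_i \end{pmatrix}.
\]
Every matrix over $\FF[t]$ can be written as $g = B_j \mat{a}{b}{c}{d} B_i^{-1}$ with $a,b,c,d \in \FF[t]$. The matrices $U(\xi_i)$, $U(\xi_j)$ and the unipotent factors in~\eqref{e:tri} preserve the largest degree of the entries of a matrix. The latter factors also preserve its upper right entry. By~\eqref{e:tri}, the matrix~$g$ thus satisfies the four bounds increased by~$u$ if and only if
\begin{equation}\label{e:small}
\deg a,\ \deg b,\ \deg c,\ \deg d \le u \quad\text{and}\quad \deg\big(a\xi_i+b-\xi_j(c\xi_i+d)\big) \le u-2n.
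\end{equation}

We have $\deg(\xi_i-\xi_j)<-2n$ by~\eqref{e:dist}. Hence $g = B_jB_i^{-1}$ satisfies \eqref{e:small} with $u=0$. Now let $u = \delta n$, with $\delta$ from Lemma~\ref{lem:noquad}. If \eqref{e:small} holds, then $Q = cX^2+(d-a)X-b$ satisfies $h(Q) \le \delta n$ and $\deg Q(\xi_i) \le u-2n \le -n$. For large~$n$, the lemma gives $Q=0$, so $g$ is a scalar multiple of $B_jB_i^{-1}$. Proposition~\ref{prop:isolated}, with $H = 2AMn$ and with $\delta/(2AM)$ in place of~$\delta$, completes the proof.
\end{proof}

\section{Substitutions from Frobenius repetitions}\label{sec:morphic}

\subsection{The word is morphic}
Let $w$ be as in Theorem~\ref{thm:morphic}. There are an integer~$\kappa$ and an infinite set of~$n$ such that
\[
P_w(n) \le \kappa n \quad\text{and}\quad P_w(n+1)-P_w(n) \le \kappa.
\]
To find them, take $m$ with $P_w(m)/m$ bounded, and choose $n \in [m/2,m)$ with the smallest first difference. In what follows, $n$ lies in this set.

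Call $j \ge n$ an \emph{$n$-cut} if $w_{[j-n,j)}$ is right special. This factor is the \emph{state} of the cut, and $w_{[j-n,j+1)}$ is its \emph{type}. There are at most $\kappa$ states and at most $2\kappa$ types. If a factor of length~$n$ recurred with no cut in between, then $w$ would be eventually periodic. So the $n$-cuts form an infinite sequence $j_0<j_1<\cdots$, with
\begin{equation}\label{e:cuts}
j_k \le n + (k+1)\,\kappa n.
\end{equation}
The type of~$j_k$ determines the block $w_{[j_k,j_{k+1})}$ and the state of~$j_{k+1}$. The types are thus the edges of a directed graph on the states, a reduced form of the Rauzy graph of order~$n$. Edges leaving the same state have blocks with different first letters.

Number the states and the types in order of first appearance. Let $d^{(n)}$ be the sequence of the numbers of the types of $j_0,j_1,\dots$, and let $\phi_n$ map the number of a type to its block. With $u_n = w_{[0,j_0)}$, we have
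\[
w = u_n\, \phi_n(d^{(n)}).
\]
Passing to a subsequence, we assume that the numbered graph does not depend on~$n$, and that $d^{(n)}$ converges letter by letter to an infinite path~$d$ in this graph.

\begin{lemma}\label{lem:stable}
We have $d^{(n)} = d$ for infinitely many~$n$.
\end{lemma}

\begin{proof}
Let $v_k$ be the initial vertex of the edge~$d_k$. For each vertex~$v$ of the path~$d$, let $k(v)$ be the least~$k$ with $v_k=v$, and set $C_v = B_{j_{k(v)}}$. For an edge~$a$ of~$d$ leading from $v$ to~$v'$, put
\[
g_a = C_v\, B(\phi_n(a))\, C_{v'}^{-1}.
\]
These matrices depend on~$n$. Their products telescope:
\begin{equation}\label{e:gamma}
\gamma_k := g_{d_0}\cdots g_{d_{k-1}} = B\big(u_n\,\phi_n(d_{[0,k)})\big)\, C_{v_k}^{-1} \qquad (k \ge 1).
\end{equation}

\emph{The matrices $g_a$ lie in fixed families.}
Let $k$ be the first occurrence of~$a$ in~$d$. For large~$n$, the words $d^{(n)}$ and~$d$ agree up to position $k+1$, and then
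\[
g_a = \big(B_{j_k}C_v^{-1}\big)^{-1} \big(B_{j_{k+1}}C_{v'}^{-1}\big).
\]
Each bracket has the form $B_jB_i^{-1} = B_{j-n}B_{i-n}^{-1}$, where $i \le j$ are cuts with the same state. By~\eqref{e:cuts}, Definition~\ref{def:frob} applies with a single value of~$M$ to all those brackets for which $i<j$. The inverse of a matrix is proportional to its adjugate. Along a further subsequence, we therefore have
\[
\hat{g}_a[q] = \rho_a\, g_a, \qquad \rho_a \in L^\times,
\]
where the matrices $\hat{g}_a$ over~$R$ are fixed and $q = q_n \to \infty$. Taking determinants and using Lemma~\ref{lem:degree}, we get
\begin{equation}\label{e:rho}
\deg\rho_a = m_aq + O(1), \qquad m_a = \tfrac12\,\mu(\det\hat{g}_a).
\end{equation}

\emph{An estimate that is uniform in $k$ and~$n$.}
Let $\lambda(g)$ be the upper right entry of $U(-\xi)\,g\,U(\xi)$. Reading $\xi$ as $\xi\otimes1$, define $z_k = \lambda(\hat{g}_{d_0}\cdots\hat{g}_{d_{k-1}}) \in R$. Then
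\begin{equation}\label{e:zk}
z_k[q] = \rho_{d_0}\cdots\rho_{d_{k-1}}\, \lambda(\gamma_k).
\end{equation}
Fix~$k$ and let $n\to\infty$. Eventually $u_n\phi_n(d_{[0,k)})$ is a prefix of~$w$, so $\gamma_k = B_jB_i^{-1}$ for some $i,j$. By~\eqref{e:tri}, the element $\lambda(\gamma_k) = \pm(\xi_i-\xi_j)/(\theta_i\theta_j)$ then has negative degree. Lemma~\ref{lem:degree}, \eqref{e:rho} and~\eqref{e:zk} give
\[
\mu(z_k) \le m_{d_0}+\dots+m_{d_{k-1}}.
\]
This inequality no longer involves~$n$. Moreover, $z_k$ is a sum of tensors whose first factors have degree at most $O(k)$. Now \eqref{e:upper}, \eqref{e:rho} and~\eqref{e:zk} give a constant $c \ge 1$ such that
\begin{equation}\label{e:uniform}
\deg\lambda(\gamma_k) \le ck \quad \text{for all } k \ge 1,
\end{equation}
for every $n$ in the subsequence beyond a threshold that does not depend on~$k$.

\emph{Letting $k$ tend to infinity.}
Any $\kappa$ consecutive edges of~$d$ contain a closed path~$z$. If $y$ is the state at which $z$ starts, then $y\,\phi_n(z)$ ends with~$y$. So $y$ is a factor of~$w$ of length~$n$ with period $|\phi_n(z)|$. By total aperiodicity, the least period of the factors of length~$n$ tends to infinity with~$n$. For all large~$n$, any $\kappa$ consecutive blocks therefore have total length at least $2c\kappa$. Fix such an~$n$. Then
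\[
|\phi_n(d_{[0,k)})| \ge 2c\,(k-\kappa).
\]

Write $C_{v_k} = B_i$. As $k$ varies, $i$ takes finitely many values. Let
\[
\zeta_k = \big[u_n\,\phi_n(d_{[0,k)})\, w_iw_{i+1}\cdots\big].
\]
By~\eqref{e:gamma}, the matrix $\gamma_k$ maps the column $(\xi,1)$ to $\theta_i^{-1}\theta\,(\zeta_k,1)$, where $\deg\theta \ge |\phi_n(d_{[0,k)})|$. Hence $\lambda(\gamma_k) = \theta_i^{-1}\theta\,(\zeta_k-\xi)$, and \eqref{e:uniform} yields
\[
\deg(\zeta_k-\xi) \le ck - 2c\,(k-\kappa) + N_i \longrightarrow -\infty.
\]
On the other hand, $\zeta_k \to [u_n\phi_n(d)]$. Since continued fraction expansions are unique, we have $u_n\phi_n(d) = w = u_n\phi_n(d^{(n)})$. The paths $d$ and $d^{(n)}$ start at the same vertex, and an edge is determined by its initial vertex and the first letter of its block. Therefore $d = d^{(n)}$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:morphic}]
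Choose $n<n'$ with $d^{(n)} = d^{(n')} = d$, such that $n'$ exceeds the first $n$-cut. A suffix of a right special factor is right special, so every $n'$-cut is an $n$-cut. If $j<j'$ are consecutive $n'$-cuts, then the type of~$j$ determines $w_{[j-n',j')}$. It therefore determines the types of all $n$-cuts in $[j,j')$.

This defines a substitution~$\sigma$ with $d^{(n)} = z\,\sigma(d^{(n')})$, where the non-empty word~$z$ lists the types of the $n$-cuts before the first $n'$-cut. Thus $d = z\,\sigma(d)$. Add a letter~$0$, and set $\sigma(0) = 0z$ and $\phi_n(0) = u_n$. Then $0d$ is a fixed point of~$\sigma$, and $w = \phi_n(0d)$.
\end{proof}

\subsection{The eigenvalue and dendric words}
For the remaining statements, we only need the distances at which factors repeat.

\begin{lemma}\label{lem:shift}
Let $w$ have Frobenius repetitions, and let $M$ and $q_n$ be as in Definition~\ref{def:frob}. There is a finite set $\cF \subset \QQ^2$ such that, for large~$n$, condition \eqref{e:rep} implies $N_j-N_i = mq_n+r$ for some $(m,r) \in \cF$.
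\end{lemma}

\begin{proof}
The matrix $B_jB_i^{-1}$ is conjugate to $B(w_{[i,j)})$. Its determinant is $\pm1$, and its trace has degree $N_j-N_i$. Hence $2(N_j-N_i) = \deg f[q_n]$, where $f = (\mathrm{tr}\,g)^2/\det g$ for some $g \in \cG$. By Lemma~\ref{lem:degree}, the difference $2(N_j-N_i)-\mu(f)\,q_n$ is bounded. It is a rational number with bounded denominator, so it takes finitely many values.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:morphic}]
Every uniformly recurrent morphic word is generated by a primitive substitution~\cite[Theorem~3]{Dur13}. So $w$ is a letter-to-letter image of the fixed point of a primitive substitution~$\sigma$ starting with a letter~$a$. Let $\beta>1$ be the Perron eigenvalue, and let $z$ be a non-empty word such that $za$ is a prefix of the fixed point.

For large~$s$, condition~\eqref{e:rep} holds with $i=0$, $j = |\sigma^s(z)|$, $n = n(s) = |\sigma^s(a)|$ and a fixed~$M$. The Perron--Frobenius theorem and Lemma~\ref{lem:shift} give
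\[
m_s\, q_{n(s)} + r_s = (c+o(1))\,\beta^s, \qquad c>0, \quad (m_s,r_s) \in \cF.
\]
Among any $|\cF|+1$ consecutive values of~$s$, two have the same~$m_s$. Hence there is $k \ge 1$ with $m_{s+k} = m_s$ for infinitely many~$s$. Along these~$s$, the quotient $q_{n(s+k)}/q_{n(s)}$ tends to~$\beta^k$. So $\beta^k$ is a power of~$p$, and we replace $\sigma$ by~$\sigma^k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dendric}]
Suppose that $w$ is dendric and $[w]$ is algebraic. By Theorems~\ref{thm:frob} and~\ref{thm:morphic}, the word~$w$ has Frobenius repetitions and is generated by a primitive substitution. It is therefore linearly recurrent, and by~\cite{DHS99} there is a constant~$C$ with two properties. Each factor of length~$n$ occurs in each factor of length~$Cn$, and its return words have lengths between $n/C$ and~$Cn$.

Define the degree of a word as the sum of the degrees of its letters. Let $\boldsymbol{\ell}_k$ be the vector of the degrees of the return words of $w_{[0,2^k)}$. Each of these return words gives a repetition~\eqref{e:rep} with $n = 2^k$ and a fixed~$M$. Write $q'_k = q_{2^k}$. By Lemma~\ref{lem:shift}, for large~$k$,
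\[
\boldsymbol{\ell}_k = q'_k\,\mathbf{m}_k + \mathbf{r}_k,
\]
where $\mathbf{m}_k \ne 0$ and $\mathbf{r}_k$ lie in a finite set of rational vectors.

The return words at level $k+1$ are products of boundedly many return words at level~$k$, and both families are bases of the same free group. Hence $\boldsymbol{\ell}_{k+1} = T_k\boldsymbol{\ell}_k$, where $T_k$ lies in a finite set of integer matrices of determinant~$\pm1$. It follows that
\[
q'_{k+1}\mathbf{m}_{k+1} - q'_k\,T_k\mathbf{m}_k = T_k\mathbf{r}_k - \mathbf{r}_{k+1}.
\]
The right-hand side is bounded. The left-hand side is $q'_k$ times a vector from a finite set, because $q'_{k+1}/q'_k$ takes finitely many values. So both sides vanish for large~$k$.

Since $T_k$ is unimodular, the non-zero subgroup of~$\QQ$ generated by the coordinates of $q'_k\mathbf{m}_k$ is then independent of~$k$. But this subgroup is contained in $(q'_k/N)\,\ZZ$ for a fixed integer~$N$, and $q'_k\to\infty$. This is a contradiction.
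\end{proof}

\end{document}
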